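\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the threshold between lower and upper Rayleigh-Ritz bounds for a projected Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical results by Fern\'{a}ndez indicate that the Rayleigh-Ritz method (RRM) usually yields lower bounds when a Hamiltonian is projected on its $D$ lowest eigenvectors. We determine when this happens for a particle in a box with any polynomial potential and a basis of $N$ polynomials. For each positive level $E_k$ there is a threshold $D_k(N)$ such that the $k$th RRM root lies below $E_k$ exactly when $D<D_k(N)$. We prove that $D_k(N)\sim N^2/(2\pi\ln N)$ and obtain the next two terms, with explicit constants. A bound for the projected identity operator also proves a conjecture of Hrycak and Gr\"{o}chenig on the Fourier coefficients of polynomials.
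\end{abstract}

\section{Introduction}

The Rayleigh-Ritz method (RRM) provides upper bounds to the lowest eigenvalues of a Hamiltonian $H$ \cite{M33,F22}. This property may be lost when $H$ is replaced with its projection $H_D$ on the $D$ lowest eigenvectors, because $H_D$ assigns zero energy to all the discarded states.

Motivated by a formulation of the variational principle by Ding et al \cite{DHS24}, Fern\'{a}ndez \cite{F24} recently applied the RRM to $H_D$ for a free particle in a box and $N$ polynomial basis functions. His calculations for small $D$ gave lower bounds in most cases, with some exceptions. He did not give a criterion that separates the two behaviours. Our purpose is to obtain that criterion, for every polynomial potential.

For fixed $D$ and large $N$ the answer follows from a classical theorem of Ostrowski \cite{O59}. The difficult range is $D>N$, where one must know how small the low Fourier coefficients of a normalized polynomial can be. The closest results that we know concern the constant $B_{n,m}$, the largest ratio between the $L^2$ norm of a polynomial of degree $n$ and the norm of its $2m+1$ central Fourier coefficients. Hrycak and Gr\"{o}chenig \cite{HG10} proved that it is bounded when $m$ is of order $n^2$. Adcock et al \cite{AHS14} proved that $B_{n,m}\geq c^{n^2/m}$ for some $c>1$. Both papers conjecture an upper bound of the same form. From them we borrow the observation that the Fourier coefficients of a polynomial are polynomials in the reciprocal of the index. The present problem requires the exact exponent and prefactor, which their estimates do not provide.

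In section~\ref{sec:problem} we state the main theorem. In section~\ref{sec:RRM} we prove it, first treating the free particle and then adding the potential, and we also prove the conjectured upper bound. Section~\ref{sec:conclusions} contains the conclusions.

\section{The problem}
\label{sec:problem}

We consider
\begin{equation}
H=H_0+U(x),\qquad H_0=-\frac12\frac{d^2}{dx^2},\qquad \psi(0)=\psi(1)=0,
\end{equation}
where $U$ is a real polynomial of degree at most $d$. The eigenvalues are $E_1<E_2<\ldots$, with orthonormal eigenfunctions $\psi_k$. We write
\begin{equation}
H_D=\sum_{k=1}^D E_k|\psi_k\rangle\langle\psi_k|,\qquad
I_D=\sum_{k=1}^D|\psi_k\rangle\langle\psi_k|.
\end{equation}
The functions $u_i=x^i(1-x)$, $i=1,\ldots,N$, span the space $V_N$ of polynomials of degree at most $N+1$ that vanish at both ends. Let $W_1\leq\ldots\leq W_N$ be \emph{all} the roots, null ones included, of
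\begin{equation}
|\mathbf H_D-W\mathbf S|=0,\qquad
(\mathbf H_D)_{ij}=\langle u_i|H_D|u_j\rangle,\quad S_{ij}=\langle u_i|u_j\rangle .
\end{equation}
The toy model of \cite{F24} is $U=0$, and its energy shift is a constant $U$.

\begin{theorem}
\label{th:main}
Let $N\geq k$ and $D\geq k$.

(i) If $E_k\leq0$, then $W_k\geq E_k$.

(ii) If $E_k>0$, there is an integer $D_k(N)$ such that $W_k<E_k$ if and only if $D<D_k(N)$.

(iii) For fixed $U$ and $k$ with $E_k>0$, as $N\to\infty$,
\begin{equation}
\frac{2N^2}{\pi D_k(N)}=4\ln N+\frac12\ln\ln N+\ln\frac{32\sqrt{2\pi}}{3E_k}+o(1).
\label{eq:main}
\end{equation}
In particular, $D_k(N)\sim N^2/(2\pi\ln N)$ for every potential and every positive level.
\end{theorem}

Parts (i) and (ii) are elementary, and (iii) is our main result. Below, $C$ denotes constants independent of $N$, and a quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$.

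\section{The Rayleigh-Ritz method}
\label{sec:RRM}

\subsection{Projected Hamiltonian}
\label{subsec:proj}

We begin with what is known for fixed $D$. Take any operator $\sum_{k=1}^D\alpha_k|\psi_k\rangle\langle\psi_k|$ with nonzero $\alpha_1\leq\ldots\leq\alpha_D$. Let $P_N$ be the orthogonal projector on $V_N$ and $G_{kl}=\langle\psi_k|P_N|\psi_l\rangle$. The nonzero RRM roots are the nonzero eigenvalues of $\mathbf G^{1/2}\mathrm{diag}(\alpha_k)\mathbf G^{1/2}$. When $\mathbf G$ is invertible, Ostrowski's theorem \cite{O59} states that, in increasing order, they are
\begin{equation}
\theta_k\alpha_k,\qquad 0<\lambda_{\min}(\mathbf G)\leq\theta_k\leq\lambda_{\max}(\mathbf G)\leq1.
\label{eq:ostrowski}
\end{equation}
Since $\mathbf G$ tends to the identity as $N\to\infty$, positive levels are approached from below and negative ones from above.

If $E_k\leq0$, the $k$th min-max value of $H_D$ is $E_k$. This proves Theorem~\ref{th:main}(i).

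If $E_k>0$, then $H_{D+1}\geq H_D$ for $D\geq k$. Hence $W_k$ is nondecreasing in $D$, and it tends to the $k$th RRM root of $H$. That root is strictly greater than $E_k$. Otherwise $V_N$ would contain a nonzero function orthogonal to $\psi_1,\ldots,\psi_{k-1}$ with Rayleigh quotient at most $E_k$, that is, a multiple of $\psi_k$. But $\psi_k$ is not a polynomial, as one sees by comparing degrees in $\psi_k''=2(U-E_k)\psi_k$ and using the boundary conditions. Part (ii) follows if we define $D_k(N)$ as the least $D\geq k$ with $W_k\geq E_k$. The two exceptions found in \cite{F24} for the toy model amount to $D_1(1)=3$ and $D_2(3)=4$.

\subsection{Simple example}
\label{subsec:example}

The eigenvalues of $H_0$ are $\varepsilon_j=j^2\pi^2/2$. We write
\[
t_j=\frac1{j\pi},\qquad s_j(u)=\sqrt2\int_0^1u(x)\sin(j\pi x)\,dx .
\]
Let $L_\ell(x)=\sqrt{2\ell+1}\,P_\ell(1-2x)$ be the orthonormal Legendre polynomials on $(0,1)$. We need the scaled Bessel polynomials \cite{KF49}
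\begin{equation}
Y_\ell(w)=\sum_{r=0}^\ell\frac{(\ell+r)!}{(\ell-r)!\,r!}w^r,\qquad
Y_{\ell+1}=(4\ell+2)wY_\ell+Y_{\ell-1},
\label{eq:Y}
\end{equation}
with $Y_{-1}=Y_0=1$. The $r$th derivative of $P_\ell(1-2x)$ at $x=0$ is $(-1)^r$ times the coefficient of $w^r$. Repeated integration by parts therefore gives, for integer $j\neq0$,
\begin{equation}
\int_0^1L_\ell\,e^{-ij\pi x}dx=-i\sqrt{2\ell+1}\;t_j
\left[Y_\ell(it_j)-(-1)^{j+\ell}Y_\ell(-it_j)\right].
\label{eq:fourier}
\end{equation}
Write $Y_\ell(it)=C_\ell(t)+iS_\ell(t)$, where $C_\ell$ is an even and $S_\ell$ an odd real polynomial.

The space $V_N$ splits into two orthogonal parity classes $p=0,1$. A function $u$ of class $p$ has $u'=\sum a_\ell L_\ell$, with $1\leq\ell\leq N$ and $\ell\equiv p\pmod2$. To it we associate the odd polynomial
\[
h(t)=\sum a_\ell\sqrt{2\ell+1}\,S_\ell(t).
\]
One more integration by parts shows that $s_j(u)=0$ for $j\not\equiv p$, while for $j\equiv p$ we have $s_j(u)=2\sqrt2\,t_j^2h(t_j)$. Thus
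\begin{equation}
\varepsilon_j|s_j(u)|^2=4t_j^2|h(t_j)|^2,\qquad |s_j(u)|^2=8t_j^4|h(t_j)|^2.
\label{eq:sj}
\end{equation}

If the class has dimension $n$, then $h$ ranges over all odd polynomials of degree less than $2n$. Such a polynomial can take arbitrary values at the $n$ points $t_j$ with $1\leq j\leq N$, $j\equiv p$. Hence, for $U=0$, the matrix $\mathbf G$ is invertible and (\ref{eq:ostrowski}) holds for every $N\geq D$.\footnote{One entry in the last table of \cite{F24}, $W_2=2.027339721$ for $N=D=3$ and $\alpha_k=k$, conflicts with (\ref{eq:ostrowski}). The antisymmetric cubic has $s_j\propto j^{-3}$ for even $j$, so this root is $2/\zeta(6)=1890/\pi^6<2$. The printed number is $33/(16\zeta(6))$, which is the value for $D=4$.}

We also need a bound in the complex plane. With $M=N+1$, $\ell\leq N$ and any $w\in\mathbb C$,
\begin{equation}
|Y_\ell(w)|\leq4\exp\left(M^2|\mathrm{Re}\,w|+5M^3|w|^2\right).
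\label{eq:growth}
\end{equation}
To prove it, note that two steps of (\ref{eq:Y}) take $(Y_{m-1},Y_{m-2})$ to $(Y_{m+1},Y_m)$ by means of the matrix
\[
\begin{pmatrix}1&4mw\\4mw&1\end{pmatrix}
+\begin{pmatrix}(16m^2-4)w^2&2w\\-2w&0\end{pmatrix}.
\]
The first term has norm $\max|1\pm4mw|$, and $|1+z|\leq e^{\mathrm{Re}\,z+|z|^2/2}$. The norm of the sum is therefore at most $\exp(4m|\mathrm{Re}\,w|+2|w|+24m^2|w|^2)$. We multiply these bounds for $m=1,3,\ldots,2r-1$, where $r=\lceil\ell/2\rceil\leq M/2$, and use $2r|w|\leq1+r^2|w|^2$. The result is $|Y_\ell|\leq\sqrt2\,e\exp(4r^2|\mathrm{Re}\,w|+33r^3|w|^2)$, which implies (\ref{eq:growth}).

\subsection{Band-limited functions}

Equation (\ref{eq:growth}) suggests comparing $h$ with a function of bandwidth close to $N^2$. Paley-Wiener models for polynomial spaces are familiar from the study of reproducing kernels (see \cite{H26} and references therein). Here we need relative accuracy for quantities of order $N^{-4}$, so we carry out the comparison in detail.

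Let $PW_c$ be the space of functions in $L^2(\mathbb R)$ whose Fourier transform is supported in $[-c,c]$. We use the following facts about the prolate spheroidal functions $\Psi_n$, $n\geq0$ \cite{SP61}. They form a real orthonormal basis of $PW_c$, have parity $(-1)^n$, and satisfy $\int_{-1}^1\Psi_m\Psi_n=\lambda_n\delta_{mn}$ with $1>\lambda_0>\lambda_1>\ldots$. On $[-1,1]$ they are the successive eigenfunctions of $-\frac{d}{dy}(1-y^2)\frac{d}{dy}+c^2y^2$, with eigenvalues $\chi_n$. For fixed $n$ and $c\to\infty$ \cite{Fu64,S65},
\begin{equation}
1-\lambda_n\sim\frac{4\sqrt\pi\,8^n}{n!}\,c^{n+1/2}e^{-2c},\qquad
\chi_n=(2n+1)c+O(1).
\label{eq:fuchs}
\end{equation}
Since $\chi_1$ is the lowest odd eigenvalue, it is concave in $c^2$, and we may differentiate its leading asymptotic term. The Hellmann-Feynman theorem then gives
\begin{equation}
m_1:=\int_{-1}^1y^2\Psi_1^2\,dy=\lambda_1\frac{d\chi_1}{d(c^2)}\sim\frac3{2c}.
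\label{eq:m1}
\end{equation}

For $\omega>0$, we say that a sequence of pairs $(N,D)$, $N\to\infty$, has \emph{level} $\omega$ if
\begin{equation}
\frac{2N^2}{\pi D}=4\ln N+\frac12\ln\ln N+\ln\frac{32\sqrt{2\pi}}{3\omega}+o(1).
\label{eq:level}
\end{equation}
Such sequences exist for every $\omega$. The level is unchanged if we add a constant to $N$ or multiply $D$ by $1+O(\ln^{-2}N)$. We put
\[
\delta=t_D\asymp\frac{\ln N}{N^2},\quad T=N^{-5/4},\quad
A(g)=\frac2\pi\int_\delta^\infty|g|^2dt,\quad
B(g)=\frac4\pi\int_0^\delta t^2|g|^2dt .
\]

\begin{lemma}
\label{lem:PW}
Let $(N,D)$ have level $\omega$, and let $\tau=N^2+O(N^{7/4})$ and $c=\tau\delta$. Uniformly for odd $g\in PW_\tau$, and for either parity $p$,
\begin{gather}
\|g\|^2\leq CN^4A(g),\qquad B(g)\leq(\omega^{-1}+o(1))A(g),\label{eq:AB}\\
\sum_{j\equiv p,\ \delta\leq t_j\leq T}4t_j^2|g(t_j)|^2=\frac2\pi\int_\delta^T|g|^2dt+o(1)A(g),\label{eq:outer}\\
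\sum_{j\equiv p,\ j>D}8t_j^4|g(t_j)|^2=B(g)+o(1)A(g).\label{eq:inner}
\end{gather}
Moreover, $A(g)/B(g)\to\omega$ for $g(t)=\Psi_1(t/\delta)$.
\end{lemma}

\noindent\emph{Proof.} We have $c=N^2/(\pi D)+o(1)\sim2\ln N$. For $g(t)=\Psi_1(t/\delta)$, equations (\ref{eq:fuchs})--(\ref{eq:level}) give
\begin{equation}
\frac{A(g)}{B(g)}=\frac{1-\lambda_1}{2\delta^2m_1}\sim\frac{32\sqrt\pi}{3}\,\tau^2\sqrt c\,e^{-2c}\to\omega .
\label{eq:omega}
\end{equation}
For general odd $g$ write $g(\delta y)=a\Psi_1(y)+R(y)$, where $R$ lies in the closed span of $\Psi_3,\Psi_5,\ldots$. Then
\[
\int_{|y|>1}|g(\delta y)|^2dy\geq(1-\lambda_1)|a|^2+(1-\lambda_3)\|R\|^2 .
\]
This yields the first inequality in (\ref{eq:AB}), because $(1-\lambda_1)^{-1}=O(N^4)$. By the Cauchy-Schwarz inequality,
\[
\int_{-1}^1y^2|g(\delta y)|^2dy\leq\left(|a|\sqrt{m_1}+\|R\|\right)^2
\leq\left(\frac{m_1}{1-\lambda_1}+\frac1{1-\lambda_3}\right)\int_{|y|>1}|g(\delta y)|^2dy .
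\]
The second term in the last parenthesis is $O(1/c)$ times the first. With (\ref{eq:omega}) this gives the second inequality in (\ref{eq:AB}).

For the sums we use $\sum_{j\equiv p,\ 0<t_j\leq t}2\pi t_j^2=t+O(t^2)$. Stieltjes integration by parts shows that, for any interval $K\subset[0,b]$,
\[
\Big|\sum_{j\equiv p,\ t_j\in K}2\pi t_j^2F(t_j)-\int_KF\Big|\leq Cb^2\Big(\sup_K|F|+\int_K|F'|\Big).
\]
For $F=t^2|g|^2$ and $K=[0,\delta)$, the bound $\|g'\|\leq\tau\|g\|$ makes the right side at most $C\delta^4\tau\|g\|^2=o(1)A(g)$. This is (\ref{eq:inner}).

Let $\|\cdot\|_+$ be the norm of $L^2(\delta,\infty)$. The Landau-Kolmogorov inequality on a half-line \cite{KZ92}, $\|g'\|_+\leq C\|g\|_+^{7/8}\|g^{(8)}\|_+^{1/8}$, together with $\|g^{(8)}\|\leq\tau^8\|g\|$ and (\ref{eq:AB}), gives $\|g'\|_+\leq CN^{9/4}\|g\|_+$. For $F=|g|^2$ and $K=[\delta,T]$ the error is then at most $CT^2\|g\|_+\|g'\|_+\leq CN^{-1/4}A(g)$. This is (\ref{eq:outer}). $\Box$

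\subsection{The spurious level}

We now show that $\omega$ is the least energy that $V_N$ must pay, in the retained modes, for placing unit weight in the discarded ones.

\begin{lemma}
\label{lem:free}
Let $(N,D)$ have level $\omega$.

(a) Uniformly for $u\in V_N$ with $\|u\|\leq1$,
\[
\sum_{j>D}|s_j(u)|^2\leq(\omega^{-1}+o(1))\sum_{N\leq j\leq D}\varepsilon_j|s_j(u)|^2+o(1).
\]

(b) There is $v\in V_N$ such that
\[
\|v\|\to1,\qquad\sum_{j\leq D}\varepsilon_j|s_j(v)|^2\leq\omega+o(1),\qquad
\sum_{j\leq D}|s_j(v)|^2=O(N^{-5/2}).
\]
\end{lemma}

\noindent\emph{Proof of (a).} It is enough to treat one parity class. Markov's inequality $\|u'\|\leq CN^2\|u\|$ gives $\sum|a_\ell|\sqrt{2\ell+1}\leq CN^3$. By (\ref{eq:growth}), the odd entire function $\Gamma(t)=h(t)e^{-6M^3t^2}$ satisfies
\[
|\Gamma(t+iy)|\leq CN^3\exp\left(M^2|y|+11M^3y^2-M^3t^2\right),\qquad t,y\in\mathbb R .
\]
Moving the contour of its Fourier integral to $|y|=M^{-3/2}$, we obtain
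\[
|\widehat\Gamma(\xi)|\leq CN^3\exp\left[-(|\xi|-M^2)M^{-3/2}\right].
\]
Let $g\in PW_\tau$ be the odd function obtained by cutting $\widehat\Gamma$ off at $\tau=M^2+M^{7/4}$. Then $\Gamma-g$ is negligible in $L^2(\mathbb R)$ and in $L^\infty(\mathbb R)$. The integral $\int_T^\infty|g|^2$ is also negligible, because $M^3T^2\geq N^{1/2}$.

On the real axis $|\Gamma|\leq|h|$, and $t_j\leq T$ implies $j\geq N$ for large $N$. Equations (\ref{eq:sj}) and (\ref{eq:outer}) thus give
\[
A(g)\leq(1+o(1))\sum_{N\leq j\leq D}\varepsilon_j|s_j(u)|^2+o(1).
\]
On $[0,\delta]$ we have $h=(1+o(1))\Gamma$, because $M^3\delta^2\to0$. Equations (\ref{eq:sj}), (\ref{eq:inner}) and (\ref{eq:AB}) give
\[
\sum_{j>D}|s_j(u)|^2\leq(\omega^{-1}+o(1))A(g)+o(1).
\]
These two inequalities prove (a).

\medskip
\noindent\emph{Proof of (b).} We first show that band-limited functions are very close to polynomials at the nodes. Let $\nu$ be the probability measure with mass $4t_j^2$ at $t_j$, for all odd $j\in\mathbb Z$. Put $q_\ell=\sqrt{2\ell+1}\,C_\ell$ for even $\ell$ and $q_\ell=\sqrt{2\ell+1}\,S_\ell$ for odd $\ell$. The functions $e^{ij\pi x}$ with odd $j$ are an orthonormal basis of $L^2(0,1)$. By (\ref{eq:fourier}), the $q_\ell$, $\ell\geq0$, are therefore an orthonormal basis of $L^2(\nu)$, with $q_0=1$. By (\ref{eq:Y}), multiplication by $t$ is represented in this basis by a real symmetric tridiagonal matrix $X$ with zero diagonal and
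\[
|X_{\ell-1,\ell}|=\frac1{2\sqrt{4\ell^2-1}}\leq\frac1{4\ell-2}.
\]

We use an exponential weight, following Combes and Thomas \cite{CT73}. Let $\kappa=N^{-3/2}$ and $\Theta=\mathrm{diag}(e^{\vartheta_\ell})$, where
\[
\vartheta_\ell=\sum_{r=1}^{\min(\ell,N)}\mathrm{arsinh}\,[(2r-1)\kappa].
\]
The anti-Hermitian part of $\Theta X\Theta^{-1}$ is tridiagonal with entries of modulus at most $\kappa/2$, so its norm is at most $\kappa$. Hence $\|\Theta e^{i\xi X}q_0\|\leq e^{\kappa|\xi|}$ for real $\xi$. Also $\vartheta_N\geq\kappa N^2-\kappa^3N^4/3\geq\kappa N^2-1$. Consequently, for $|\xi|\leq\tau:=N^2-N^{7/4}$, the distance in $L^2(\nu)$ from $e^{i\xi t}$ to the span of $q_0,\ldots,q_N$ is at most $e^{1-N^{1/4}}$.

For odd $g\in PW_\tau$, let $h$ be the projection of $g$ on that span. Fourier inversion and $\|\widehat g\|_{L^1}\leq CN\|g\|$ give
\begin{equation}
\|g-h\|_{L^2(\nu)}\leq CNe^{-N^{1/4}}\|g\|.
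\label{eq:approx}
\end{equation}
Only odd $\ell$ occur in $h$, so $h$ is the polynomial associated with some $v\in V_N$ of class $p=1$.

It remains to choose $g$. Let $g_0$ be the multiple of $\Psi_1(t/\delta)$ with bandwidth $N^2-2N^{7/4}$ and $B(g_0)=1$. Lemma~\ref{lem:PW} gives $A(g_0)\to\omega$ and $\|g_0\|\leq CN^2$, whence $\sup|g_0|\leq CN^3$. We take
\[
g(t)=g_0(t)\left(\frac{\sin\sigma t}{\sigma t}\right)^{12},\qquad\sigma=\frac{N^{7/4}}{12}.
\]
Then $g\in PW_\tau$, $B(g)\to1$, $A(g)\leq\omega+o(1)$, and $|g(t)|\leq CN^{-3}$ for $t\geq T$. The error (\ref{eq:approx}) is negligible. By (\ref{eq:sj}), (\ref{eq:outer}) and (\ref{eq:inner}),
\[
\sum_{t_j>T}\varepsilon_j|s_j(v)|^2=O(N^{-6}),\quad
\sum_{\delta\leq t_j\leq T}\varepsilon_j|s_j(v)|^2\leq\omega+o(1),\quad
\sum_{j>D}|s_j(v)|^2\to1 .
\]
Since $1/\varepsilon_j=2t_j^2$, the first two estimates also give $\sum_{j\leq D}|s_j(v)|^2=O(T^2)$. $\Box$

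\subsection{Arbitrary polynomial potential}

We now prove Theorem~\ref{th:main}(iii). Let $(N,D)$ have level $\omega$. We shall show that, for large $N$,
\begin{equation}
W_k<E_k\ \text{ if }\ \omega<E_k,\qquad W_k>E_k\ \text{ if }\ \omega>E_k.
\label{eq:dichotomy}
\end{equation}
By part (ii), $D_k(N)$ then lies between sequences of levels $E_k-\epsilon$ and $E_k+\epsilon$, for every small $\epsilon>0$. In view of (\ref{eq:level}), this is (\ref{eq:main}).

\medskip
\noindent\emph{Comparison of $H$ and $H_0$.} If $F$ is smooth and $F'$ has compact support, then
\begin{equation}
\|F(H)-F(H_0)\|\leq C\|U\|_\infty\|F'\|_2^{1/2}\|F''\|_2^{1/2}.
\label{eq:lip}
\end{equation}
This standard estimate follows from
\[
F(\lambda)=F(0)+\frac1{2\pi}\int\widehat{F'}(s)\frac{e^{is\lambda}-1}{is}\,ds,\qquad
\|e^{isH}-e^{isH_0}\|\leq|s|\,\|U\|_\infty,
\]
and $\|\widehat{F'}\|_1\leq C\|F'\|_2^{1/2}\|F''\|_2^{1/2}$.

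Put $D_\pm=D\pm\lceil D/\ln^2N\rceil$, and let $(D',D'')$ be either $(D_-,D)$ or $(D,D_+)$. Then $\Delta=\varepsilon_{D''}-\varepsilon_{D'}\asymp N^4/\ln^4N$. Fix a smooth nondecreasing $\rho$ that is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$, and define
\[
\gamma(\lambda)=\rho\left(\frac{\lambda-\varepsilon_{D'}}{\Delta}\right),\qquad
f(\lambda)=\sqrt\lambda\;\rho(\lambda/N)\,[1-\gamma(\lambda)],
\]
with $f=0$ for $\lambda\leq0$. We have $|E_j-\varepsilon_j|\leq\|U\|_\infty$. Hence, for large $N$, both $\gamma(E_j)$ and $\gamma(\varepsilon_j)$ are $0$ for $j\leq D'$ and $1$ for $j\geq D''$. Direct integration gives
\begin{gather*}
\|\gamma'\|_2^2\leq C\Delta^{-1},\qquad\|\gamma''\|_2^2\leq C\Delta^{-3},\\
\|f'\|_2^2\leq C(\ln N+\varepsilon_D/\Delta)\leq C\ln^2N,\qquad
\|f''\|_2^2\leq C(N^{-2}+\varepsilon_D/\Delta^3)\leq CN^{-2}.
\end{gather*}
By (\ref{eq:lip}),
\begin{equation}
\|\gamma(H)-\gamma(H_0)\|=O(N^{-3}),\qquad\|f(H)-f(H_0)\|=o(1).
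\label{eq:compare}
\end{equation}

\medskip
\noindent\emph{Lower bounds, $\omega<E_k$.} Choose $(D',D'')=(D,D_+)$, and take $v$ from Lemma~\ref{lem:free}(b) for $(N,D_+)$. By (\ref{eq:compare}),
\[
\|I_Dv\|\leq\|[1-\gamma(H)]v\|=O(N^{-5/4}),\qquad\|f(H)v\|^2\leq\omega+o(1).
\]
For $j\leq D$ we have $E_j\leq f(E_j)^2+N$. Therefore
\begin{equation}
\langle v|H_D|v\rangle\leq\|f(H)v\|^2+N\|I_Dv\|^2\leq\omega+o(1),
\label{eq:trial}
\end{equation}
while $\|v\|\to1$ and $v$ tends weakly to zero.

The union of the spaces $V_N$ is dense in the form domain of $H$. We can thus fix a space $Z$ of dimension $k-1$, contained in some $V_{N_0}$, on which $H-E_k$ is negative definite. For $z\in Z$ we have $H_Dz\to Hz$ in norm, so $\langle z|H_D-E_k|v\rangle\to0$. For large $N$, the form $H_D-E_k$ is then negative definite on the $k$-dimensional subspace of $V_N$ spanned by $Z$ and $v$. The min-max principle gives $W_k<E_k$.

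\medskip
\noindent\emph{Upper bounds, $\omega>E_k$.} Choose $(D',D'')=(D_-,D)$, and suppose that $W_k\leq E_k$ along a subsequence. There is then a nonzero $u\in V_N$, orthogonal to $\psi_1,\ldots,\psi_{k-1}$, with $\langle u|H_D-E_k|u\rangle\leq0$. The function $w=u-\langle\psi_k|u\rangle\psi_k$ is nonzero because $\psi_k$ is not a polynomial. We scale $u$ so that $\|w\|=1$ and put $\theta=\|(1-I_D)w\|^2$. Our assumption becomes
\begin{equation}
\sum_{k<j\leq D}(E_j-E_k)|\langle\psi_j|w\rangle|^2\leq E_k\theta .
\label{eq:assume}
\end{equation}
The left side is at least $(E_{k+1}-E_k)(1-\theta)$, so
\begin{equation}
\theta\geq1-E_k/E_{k+1}>0.
\label{eq:theta}
\end{equation}
If $f(E_j)\neq0$, then $j<D$ and $E_j>N/3$, so that $f(E_j)^2\leq(1+o(1))(E_j-E_k)$. Thus (\ref{eq:assume}) also gives
\begin{equation}
\|f(H)w\|^2\leq E_k\theta+o(1).
\label{eq:fw}
\end{equation}

Lemma~\ref{lem:free}(a) does not apply to $w$, which need not be a polynomial. Nor does it apply to $u$, whose norm may be very large. We apply it instead to
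\begin{equation}
\tilde u=H_0^{-1}(H-E_k)u=w+H_0^{-1}(U-E_k)w .
\end{equation}
The first expression shows that $\tilde u\in V_{N+d+2}$, and the second that $\|\tilde u\|\leq C$. Both $\|f(H_0)H_0^{-1}\|$ and $\|\gamma(H_0)H_0^{-1}\|$ tend to zero. Together with (\ref{eq:compare}), this gives
\[
\|f(H_0)\tilde u-f(H)w\|\to0,\qquad\|\gamma(H_0)\tilde u-\gamma(H)w\|\to0 .
\]
The sequence $(N+d+2,D_-)$ has level $\omega$, and $f(\varepsilon_j)^2=\varepsilon_j$ for $N\leq j\leq D_-$. Lemma~\ref{lem:free}(a) and (\ref{eq:fw}) now yield
\begin{align*}
\theta\leq\|\gamma(H)w\|^2&\leq\sum_{j>D_-}|s_j(\tilde u)|^2+o(1)\\
&\leq(\omega^{-1}+o(1))\|f(H_0)\tilde u\|^2+o(1)\leq\frac{E_k}{\omega}\,\theta+o(1).
\end{align*}
Since $E_k<\omega$, this forces $\theta\to0$, contrary to (\ref{eq:theta}). We have proved (\ref{eq:dichotomy}), and with it Theorem~\ref{th:main}. $\Box$

\medskip
The proof also shows how abrupt the transition is. Suppose that $E_1>0$ and fix $0<\epsilon<1$. Equation (\ref{eq:trial}) holds for every $\omega>0$, and $W_1\geq0$ is nondecreasing in $D$. Hence
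\begin{equation}
W_1\to0\quad\text{if}\quad D\leq(1-\epsilon)\frac{N^2}{2\pi\ln N}.
\label{eq:collapse}
\end{equation}
If instead $D\geq(1+\epsilon)N^2/(2\pi\ln N)$, each fixed $W_k$ eventually lies between $E_k$ and the $k$th RRM root of $H$. It therefore converges to $E_k$ from above.

\subsection{How much does the projected identity lose?}

Fern\'{a}ndez \cite{F24} also replaced $\mathbf S$ with the matrix $\mathbf S^D$ of the operator $I_D$. The next result compares the two matrices for $U=0$. It is independent of Theorem~\ref{th:main}. We write $\hat v_j=\int_0^1v\,e^{-ij\pi x}dx$.

\begin{theorem}
\label{th:identity}
There is an absolute constant $C$ such that, for $1\leq n\leq D$ and every polynomial $v$ of degree at most $n$,
\begin{equation}
\|v\|^2\leq e^{Cn^2/D}\sum_{|j|\leq D,\ j\equiv D\,(\mathrm{mod}\,2)}|\hat v_j|^2 .
\label{eq:identity}
\end{equation}
\end{theorem}

Applying it to the two parity classes, with $D$ or $D-1$ as appropriate, we find $e^{-C'N^2/D}\,\mathbf S\leq\mathbf S^D\leq\mathbf S$ for $D\geq N+2$. For $D=2m$, equation (\ref{eq:identity}) is the bound $B_{n,m}\leq c^{n^2/m}$ conjectured in \cite{HG10,AHS14}, in the whole range $n\leq2m$ where $B_{n,m}$ is finite. We are not aware of an earlier proof.

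\medskip
\noindent\emph{Proof.} All indices $j$ below have the parity of $D$. For even $D$ we may subtract the mean of $v$, since it contributes equally to $\|v\|^2$ and to the sum. Assume $\|v\|=1$, call the sum $\eta^2$, and put $b=n^2/D$.

Expand $v$ in the $L_\ell$ and use (\ref{eq:fourier}). We obtain $\hat v_j=F(D/j)/j$ for $j\neq0$, where $F$ is a polynomial of degree at most $n$, and at most $n-1$ if $D$ is even. The coefficients in (\ref{eq:Y}) give $|Y_\ell(w)|\leq e^{\ell(\ell+1)|w|}$, so $|F(z)|\leq2ne^{b|z|}$. By Parseval's identity,
\begin{equation}
1-\eta^2\leq\frac1D\max_{[-1,1]}|F|^2 .
\label{eq:tail}
\end{equation}
If $b\leq1/10$, then $1-\eta^2\leq4be^{2b}\leq5b$, and therefore $\eta^{-2}\leq e^{10b}$. From now on $b>1/10$ and $J=\lceil40b\rceil\leq50b$.

Suppose that $D\geq8J$. Divide $[D/2,D]$ into $2J$ equal intervals and keep every other one. Each retained interval contains at least $D/(16J)$ indices, and so an index $j_i$ with $|\hat v_{j_i}|^2\leq16J\eta^2/D$. The points $z_i=D/j_i\in[1,2]$ satisfy
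\[
|F(z_i)|^2\leq16JD\eta^2,\qquad|z_i-z_{i'}|\geq\frac{|i-i'|}{4J}.
\]
We interpolate $F$ at these $J$ points. On $[-1,1]$ the moduli of the Lagrange polynomials add up to at most $(24J)^{J-1}/(J-1)!\leq(24e)^J$. Hermite's integral over $|z|=8$ bounds the remainder by $3ne^{8b}2^{-J}$. Equation (\ref{eq:tail}) gives
\[
1-\eta^2\leq32J(24e)^{2J}\eta^2+18be^{16b}4^{-J}.
\]
The last term is at most $1/2$ by the choice of $J$. Hence $\eta^{-2}\leq2+64J(24e)^{2J}\leq e^{Cb}$.

Finally, suppose that $D<8J\leq400b$. The number $q$ of nonzero indices with $|j|\leq D$ is $D$ or $D+1$, and it exceeds the degree of $F$. Thus $\hat v_j=R(j)/j^q$ for a polynomial $R$ of degree less than $q$, and $|R|\leq D^q\eta$ at those $q$ indices. They are at least $2$ apart, so Lagrange interpolation gives, for $|j|>D$,
\[
|\hat v_j|\leq\frac{D^q\eta\,(2|j|)^{q-1}}{(q-1)!\,|j|^q}\leq\frac{D(2e)^D\eta}{|j|}.
\]
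Summing the squares, we obtain $\eta^{-2}\leq1+D(2e)^{2D}\leq e^{Cb}$. $\Box$

\section{Conclusions}
\label{sec:conclusions}

The tendency towards lower bounds observed in \cite{F24} has a precise range of validity. For any polynomial potential, the $k$th RRM root of $H_D$ lies below a positive level $E_k$ exactly when $D<D_k(N)$, and $D_k(N)$ obeys (\ref{eq:main}). To the order obtained, the potential enters only through $\ln E_k$ in the third term.

The transition is a form of spectral pollution \cite{BBL10}. The space $V_N$ contains functions that lie almost entirely among the discarded states, and the price of using them is the level $\omega$ in (\ref{eq:level}). The variational inequality for $E_k$ is restored when $\omega$ rises through $E_k$. Well below the threshold, equation (\ref{eq:collapse}) shows that the lowest root is spurious, so one has to identify the physical roots before using them as approximations.

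Our expansion holds for fixed $k$, and we have not estimated its $o(1)$ term. The assumption that $U$ is a polynomial is used to exclude polynomial eigenfunctions and to keep $\tilde u$ in $V_{N+d+2}$. We do not know how far it can be relaxed.

\end{document}
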